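\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gt}{g_{(t_1,t_2,t_3)}}

\begin{document}

\title{The pinching constants of all homogeneous metrics on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The homogeneous spaces that carry an invariant metric of positive sectional curvature are known through the work of Berger, Wallach, Aloff--Wallach and B\'erard Bergery; see \cite{WZ} for the history and a complete proof. The basic quantitative invariant of such a metric is its pinching constant $\delta=\min\sec/\max\sec$. Computing it requires an optimization over all $2$-planes, and exact values are hard to obtain. The best homogeneous pinching was studied by Valiev \cite{Va} in even dimensions and by P\"uttmann \cite{Pu} in odd dimensions.

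The homogeneous metrics on spheres were listed by Ziller \cite{Zi}. Up to scaling and isometry, the non-round ones come from the Hopf fibrations
$$\Sph^1\to\Sph^{2n+1}\to\CP^n,\qquad \Sph^3\to\Sph^{4n+3}\to\HP^n,\qquad \Sph^7\to\Sph^{15}\to\Sph^8 .$$
Multiplying the round metric by $t$ along the fibers gives a family $g_t$ in each case. On $\Sph^{4n+3}$ one can also use separate factors for the three Hopf vector fields, which gives the metrics $\gt$.

Verdiani and Ziller \cite{VZ} computed the pinching of $g_t$ and determined which of the metrics $\gt$ have positive curvature. Their inequalities underlie the recent proof by DeVito, Gonz\'alez-\'Alvaro and Zarei \cite{DGZ} that the Ricci flow preserves positive curvature on homogeneous spheres. For the three-parameter family, however, the method of \cite{VZ} only locates planes of curvature zero, and to our knowledge the pinching constants have remained unknown. We compute here the minimum and the maximum of the curvature in closed form, for all values of the parameters.

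\smallskip

The answer involves two elementary functions. Given real numbers $A,B,C,D,\lambda$, let $m^-$ and $m^+$ be the smallest and the largest of $A,B,C,D$, and set
\begin{gather*}
\phi(\kappa)=\sqrt{(A-\kappa)(B-\kappa)}+\sqrt{(C-\kappa)(D-\kappa)},\\
d_1=\tfrac{A-B+C-D}2,\qquad d_2=\tfrac{A-B-C+D}2,\qquad d_3=\tfrac{A+B-C-D}2 .
\end{gather*}
Define $\mu^\pm=\mu^\pm(A,B,C,D;\lambda)$ by $\mu^\pm=m^\pm$ if $|\lambda|\le\phi(m^\pm)$, and otherwise by
\begin{equation}\label{mu}\tag{$*$}
\mu^\pm=\frac{A+B+C+D}4\pm
\frac{(\lambda^2+d_1^2)(\lambda^2+d_2^2)-\lambda^2d_3^2}
{2|\lambda|\sqrt{(\lambda^2+d_1^2-d_3^2)(\lambda^2+d_2^2-d_3^2)}\mp2d_1d_2d_3}\,.
\end{equation}
With $(i,j,k)$ always a cyclic permutation of $(1,2,3)$, put
\begin{gather*}
K_i=\frac{(t_j-t_k)^2+2t_i(t_j+t_k)-3t_i^2}{t_1t_2t_3},\qquad H_i=4-3t_i,\\
\lambda_i=\frac{3(t_j+t_k-t_i-t_jt_k)}{\sqrt{t_jt_k}},\qquad
\mu_i^\pm=\mu^\pm(K_i,H_i,t_j,t_k;\lambda_i).
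\end{gather*}
Permuting the $t_i$ gives isometric metrics, so we may order them.

\begin{main}\label{A}
Let $n\ge1$ and $0<t_1\le t_2\le t_3$. The metric $\gt$ on $\Sph^{4n+3}$ satisfies
$$\min\sec=\mu_3^-,\qquad \max\sec=\max\{\mu_1^+,\mu_2^+\}.$$
If $K_3\ge0$, then $\max\sec=\mu_1^+$. In particular, whenever the curvature is positive, the pinching constant is
$$\delta=\mu_3^-/\mu_1^+ .$$
\end{main}

The condition $\mu_3^->0$ is the positivity criterion of \cite[Theorem B]{VZ}, and the case $t_1=t_2=t_3$ gives their pinching constants for $g_t$. Neither result is used in the proof. The remaining homogeneous metrics on spheres are treated in Section 5, so the range of the curvature is now known for all of them.

We also find the extremal planes. Let $E_i$ be the unit vectors along the three Hopf fields, $J_i$ the corresponding complex structures of the horizontal space, and $u$ any horizontal unit vector. Set
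$$\sigma_i(\alpha,\beta)=\operatorname{span}\{\cos\alpha\,E_j+\sin\alpha\,u,\ \cos\beta\,E_k+\sin\beta\,J_iu\}.$$

\begin{main}\label{B}
Suppose that the metric in Theorem \ref{A} is not round. Up to isometry, every plane of minimal curvature is of the form $\sigma_3(\alpha,\beta)$. If $K_3\ge0$, every plane of maximal curvature is, up to isometry, of the form $\sigma_1(\alpha,\beta)$.

In either case let $i$ be the index and $\kappa$ the extreme value. If $\kappa\notin\{K_i,H_i,t_j,t_k\}$, the extremal planes are those with
$$\tan^2\alpha\,\tan^2\beta=\frac{K_i-\kappa}{H_i-\kappa},\qquad
\frac{\tan^2\alpha}{\tan^2\beta}=\frac{t_j-\kappa}{t_k-\kappa},$$
and with $\lambda_i\tan\alpha\tan\beta$ negative for the minimum and positive for the maximum.
\end{main}

In the remaining cases the angles are read off from \eqref{sos}. Planes of this shape occur in \cite{VZ} as the zero curvature planes on the boundary of the positive region.

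The main estimate does not require homogeneity. The deformation $\gt$ is defined on every $3$-Sasakian manifold, and its curvature bounds are determined by the quaternionic K\"ahler base $Q$. For a horizontal plane $\sigma$ with orthonormal basis $u,v$, let $\sec_Q(\sigma)$ be the curvature of its image in $Q$, and let $s=s(\sigma)=(\sum_i\langle J_iu,v\rangle^2)^{1/2}$.

\begin{main}\label{C}
On a compact $3$-Sasakian manifold of dimension at least $7$, and for all $t_1,t_2,t_3>0$, the metric $\gt$ satisfies
\begin{align*}
\min\sec&=\min_{i,\sigma}\ \mu^-\big(K_i,\ \sec_Q(\sigma)-3s^2t_i,\ t_j,\ t_k;\ s\lambda_i\big),\\
\max\sec&=\max_{i,\sigma}\ \mu^+\big(K_i,\ \sec_Q(\sigma)-3s^2t_i,\ t_j,\ t_k;\ s\lambda_i\big).
\end{align*}
In dimension $7$, if $\rho_-$ and $\rho_+$ are the minimum and the maximum of $\sec_Q$, then
\begin{align*}
\min\sec&=\min_i\mu^-(K_i,\rho_--3t_i,t_j,t_k;\lambda_i),\\
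\max\sec&=\max_i\mu^+(K_i,\rho_+-3t_i,t_j,t_k;\lambda_i).
\end{align*}
\end{main}

For $t_1=t_2=t_3$, Dearricott \cite{De} obtained positive curvature on $3$-Sasakian $7$-manifolds with positively curved base by shrinking the fibers, and Agricola, Dileo and Stecker \cite{ADS} gave sufficient conditions for strongly positive curvature. Theorem \ref{C} gives the exact range of parameters with $\sec>0$, together with the pinching.

\smallskip

The usual tool for such computations is Thorpe's method \cite{Th,Pu} of adding a $4$-form to the curvature operator. It cannot give Theorem \ref{A}: Bettiol and Mendes \cite{BM} showed that it fails for some positively curved metrics $g_t$ on $\Sph^7$. We use instead the fact that the mixed part of a decomposable bivector has rank at most two. This yields an inequality (Lemma \ref{rank}) which separates the problem into three problems in dimension four. On spheres, a polynomial identity then shows which of the three is decisive.

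\section{Preliminaries}

Let $(M^{4n+3},g)$, $n\ge1$, be a compact $3$-Sasakian manifold. We use the following standard facts; see \cite{BG}.

\begin{itemize}
\item There are orthonormal Killing fields $\xi_1,\xi_2,\xi_3$ with $[\xi_i,\xi_j]=2\xi_k$ and $R^g(X,Y)\xi_i=g(\xi_i,Y)X-g(\xi_i,X)Y$. They span the vertical space, whose orthogonal complement we denote by $\cH$. The projection to the leaf space $Q$ is locally a Riemannian submersion.
\item The maps $J_iu=-\nabla^g_u\xi_i$ are orthogonal complex structures on $\cH$ with $J_iJ_j=J_k$. We write $\omega_i(u,v)=\langle J_iu,v\rangle$. The vertical part of a bracket of horizontal fields is $2\sum\omega_i(u,v)\xi_i$.
\item The $\xi_i$ generate an isometric action of $\Sp(1)$. It acts on the triples $(\xi_i)$ and $(\omega_i)$ by the same rotation, and every rotation of $\R^3$ occurs.
\end{itemize}

For the unit sphere in $\mathbb H^{n+1}$, the $\xi_i$ are given by right multiplication with the imaginary units, and $Q=\HP^n$. The metric $\gt$ agrees with $g$ on $\cH$, keeps $\xi_1,\xi_2,\xi_3,\cH$ mutually orthogonal, and has $|\xi_i|^2=t_i$. Thus $E_i=\xi_i/\sqrt{t_i}$. An element of $\Sp(1)$ is an isometry of $\gt$ if its rotation commutes with $\operatorname{diag}(t_1,t_2,t_3)$.

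Consider two tangent vectors $X=\sum a_iE_i+u$ and $Y=\sum b_iE_i+v$ with $u,v\in\cH$, and set
$$c_i=a_jb_k-a_kb_j,\qquad w_i=a_iv-b_iu,\qquad \omega_i=\omega_i(u,v).$$
We regard $c$ and $\omega$ as vectors in $\R^3$, with standard basis $e_i$. Since $J_1u,J_2u,J_3u$ are orthogonal to $u$ and to each other, $|\omega|\le|u\wedge v|$, with equality if $n=1$. We have
\begin{equation}\label{area}
|X\wedge Y|^2=|c|^2+\sum|w_i|^2+|u\wedge v|^2 ,
\end{equation}
and we claim that the curvature of $\gt$ is
\begin{equation}\label{curv}
\begin{split}
R(X,Y,Y,X)={}&\sum_i\big(K_ic_i^2+2\lambda_ic_i\omega_i-3t_i\omega_i^2+t_i|w_i|^2\big)\\
&+R_Q(u,v,v,u).
\end{split}
\end{equation}
For spheres this is the formula of \cite[Section 3]{VZ} in different notation. We derive it in general, with the convention $R(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle$.

Let $u,v$ be basic fields, so that $[\xi_i,u]=0$, and put $\gamma_i=t_j+t_k-t_i$. The Koszul formula gives
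\begin{gather*}
\nabla_{\xi_i}\xi_i=0,\qquad \nabla_{\xi_i}\xi_j=\frac{\gamma_i}{t_k}\xi_k,\qquad \nabla_{\xi_j}\xi_i=-\frac{\gamma_j}{t_k}\xi_k,\\
\nabla_u\xi_i=\nabla_{\xi_i}u=-t_iJ_iu,\qquad \nabla_uv=\nabla^Q_uv+\sum\omega_i(u,v)\xi_i .
\end{gather*}
The fibers are totally geodesic, so components of $R$ with exactly three vertical entries vanish. The curvature operator of the fibers is diagonal, and $\sec(E_j,E_k)=(2t_i\gamma_i-\gamma_j\gamma_k)/t_1t_2t_3=K_i$. For basic $u,v,u'$, the formulas above show that the vertical part of $R(u,v)u'$ does not depend on the $t_i$. It vanishes for $g$, and hence always. O'Neill's formula gives $R(u,v,v,u)=R_Q(u,v,v,u)-3\sum t_i\omega_i^2$.

It remains to treat the components with two vertical entries. The flow of $\xi_i$ preserves $g$, so $[\xi_i,J_iu]=0$, $[\xi_i,J_ju]=2J_ku$ and $[\xi_j,J_iu]=-2J_ku$. It follows that $R(u,\xi_i)\xi_i=t_i^2u$ and
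$$R(u,\xi_i)\xi_j=(-\gamma_i+2t_j-t_it_j)J_ku=(\gamma_k-t_it_j)J_ku=-R(u,\xi_j)\xi_i .$$
For $a=\sum a_iE_i$ and $b=\sum b_iE_i$ this reads
\begin{equation}\label{mixed}
R(u,a)b=\sum t_ia_ib_i\,u+\tfrac13\sum\lambda_ic_iJ_iu .
\end{equation}
Put $\Theta=\frac13\sum\lambda_ic_i\omega_i$. Then $R(a,v,b,u)=\Theta-\sum t_ia_ib_i\langle u,v\rangle$, and the Bianchi identity gives $R(a,b,v,u)=2\Theta$. The remaining terms of $R(X,Y,Y,X)$ therefore add up to
$$R(a,v,v,a)+R(u,b,b,u)+2R(a,v,b,u)+2R(a,b,v,u)=\sum t_i|w_i|^2+6\Theta .$$
This proves \eqref{curv}.

\smallskip

We treat lower and upper bounds together. Given a sign $\eps=\pm1$ and a number $\kappa$, we write $\bar x=\eps(x-\kappa)$ for $x\in\R$. The sign $\eps=1$ corresponds to the bound $\sec\ge\kappa$, and $\eps=-1$ to $\sec\le\kappa$.

\section{Curvature bounds on 3-Sasakian manifolds}

We first explain the meaning of $\mu^\pm$. Consider the function
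\begin{align*}
F(\alpha,\beta)={}&A\cos^2\alpha\cos^2\beta+B\sin^2\alpha\sin^2\beta\\
&+C\cos^2\alpha\sin^2\beta+D\sin^2\alpha\cos^2\beta+2\lambda\Pi,
\end{align*}
where $\Pi=\cos\alpha\sin\alpha\cos\beta\sin\beta$.

\begin{lem}\label{model}
We have $\eps(F-\kappa)\ge0$ everywhere if and only if $\bar A,\bar B,\bar C,\bar D\ge0$ and $|\lambda|\le\phi(\kappa)$. Moreover $\min F=\mu^-$ and $\max F=\mu^+$.
\end{lem}

\begin{proof}
The function $F$ takes the values $A,B,C,D$, so the first four inequalities are necessary. When they hold,
\begin{equation}\label{sos}
\begin{split}
\eps(F-\kappa)={}&\big(\sqrt{\bar A}\,|\cos\alpha\cos\beta|-\sqrt{\bar B}\,|\sin\alpha\sin\beta|\big)^2\\
&+\big(\sqrt{\bar C}\,|\cos\alpha\sin\beta|-\sqrt{\bar D}\,|\sin\alpha\cos\beta|\big)^2\\
&+2\phi(\kappa)|\Pi|+2\eps\lambda\Pi .
\end{split}
\end{equation}
Hence $|\lambda|\le\phi(\kappa)$ is sufficient. If $\bar A,\bar B,\bar C,\bar D>0$, both squares can be made to vanish with $\Pi\neq0$ of either sign, so the condition is also necessary. In the boundary case, necessity follows by replacing $\kappa$ with $\kappa-\eps\eta$ and letting $\eta\downarrow0$.

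Changing the signs of all five constants interchanges minimum and maximum, so it suffices to compute $\kappa=\min F$. We may assume $\lambda\ge0$. If $\lambda\le\phi(m^-)$, then $\kappa=m^-$. Otherwise, since $\phi$ is strictly decreasing on $(-\infty,m^-]$, we have $\kappa<m^-$ and $\phi(\kappa)=\lambda$. Let $P_1,P_2>0$ be the two square roots in $\phi(\kappa)$, and let $r=\frac14(A+B+C+D)-\kappa$. Then
$$P_1^2-P_2^2=2rd_3-d_1d_2,\qquad 2(P_1^2+P_2^2)=4r^2+d_3^2-d_1^2-d_2^2 .$$
Together with $P_1+P_2=\lambda$ this gives
$$4(\lambda^2-d_3^2)r^2+4d_1d_2d_3\,r=N,$$
where $N$ is the numerator in \eqref{mu}. Put $S=2(\lambda^2-d_3^2)r+d_1d_2d_3$. The quadratic equation yields
$$S^2=\lambda^2(\lambda^2+d_1^2-d_3^2)(\lambda^2+d_2^2-d_3^2),\qquad N=2r(S+d_1d_2d_3).$$
Since $2r+d_3=A+B-2\kappa>0$, $\ 2r-d_3=C+D-2\kappa>0$ and $2r\ge P_1+P_2$, we also have
\begin{align*}
S&=\lambda\big(P_1(2r-d_3)+P_2(2r+d_3)\big)>0,\\
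N&=\lambda^2\big(4r^2-(P_1-P_2)^2\big)+d_1^2d_2^2>0 .
\end{align*}
Thus $S+d_1d_2d_3>0$ and $r=N/(2S+2d_1d_2d_3)$, which is \eqref{mu}.
\end{proof}

The next inequality is the key step.

\begin{lem}\label{rank}
Let $\tau_1,\tau_2,\tau_3\ge0$, and let $\zeta\in\R^3$ satisfy $|\zeta|\le|u\wedge v|$. Then
$$\sum\tau_i|w_i|^2\ \ge\ 2|u\wedge v|\Big(\sum\tau_j\tau_kc_i^2\Big)^{1/2}\ \ge\ 2\sum\sqrt{\tau_j\tau_k}\,|c_i\zeta_i| .$$
\end{lem}

\begin{proof}
The vectors $\sqrt{\tau_i}\,w_i$ lie in the span of $u$ and $v$. Their Gram matrix therefore has eigenvalues $0,\nu_1,\nu_2$ with $\nu_1,\nu_2\ge0$. Its trace $\nu_1+\nu_2$ is the left hand side. Since $w_j\wedge w_k=c_i\,u\wedge v$, the sum of its principal $2\times2$ minors is
$$\nu_1\nu_2=|u\wedge v|^2\sum\tau_j\tau_kc_i^2 .$$
So the first inequality is $\nu_1+\nu_2\ge2\sqrt{\nu_1\nu_2}$. The second is the Cauchy--Schwarz inequality.
\end{proof}

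\begin{proof}[Proof of Theorem \ref{C}]
Let $\kappa$ be the asserted minimum ($\eps=1$) or maximum ($\eps=-1$). Given $X,Y$, choose a horizontal plane $\sigma$ containing $u$ and $v$, and put $h_i=\sec_Q(\sigma)-3s^2t_i$. Since $|\omega|=s|u\wedge v|$, we can write $\omega=s\zeta$ with $|\zeta|=|u\wedge v|$. By Lemma \ref{model}, all $\bar K_i,\bar h_i,\bar t_i$ are non-negative and $s|\lambda_i|\le\sqrt{\bar K_i\bar h_i}+\sqrt{\bar t_j\bar t_k}$. Now \eqref{area}, \eqref{curv} and Lemma \ref{rank} give
\begin{align*}
\eps\big(R(X,Y,Y,X)&-\kappa|X\wedge Y|^2\big)\\
&=\sum\big(\bar K_ic_i^2+\bar h_i\zeta_i^2+2\eps s\lambda_ic_i\zeta_i\big)+\sum\bar t_i|w_i|^2\\
&\ge2\sum\Big(\sqrt{\bar K_i\bar h_i}+\sqrt{\bar t_j\bar t_k}-s|\lambda_i|\Big)|c_i\zeta_i|\ \ge\ 0 .
\end{align*}

To see that the bound is attained, fix $i$ and $\sigma$. Moving $\sigma$ by $\Sp(1)$ changes neither $s$ nor $\sec_Q(\sigma)$. So we may assume that an orthonormal basis $u,v$ of $\sigma$ has $\omega(u,v)=se_i$. By \eqref{curv}, the plane spanned by $\cos\alpha\,E_j+\sin\alpha\,u$ and $\cos\beta\,E_k+\sin\beta\,v$ has curvature $F(\alpha,\beta)$, formed with the constants $(K_i,h_i,t_j,t_k;s\lambda_i)$. Lemma \ref{model} finishes the proof of the general formulas.

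In dimension $7$ we have $s\equiv1$, and $\mu^\pm$ are non-decreasing in $B$ because $F$ is. This gives the last statement.
\end{proof}

\section{Pinching constants on $\Sph^{4n+3}$}

Now let $M=\Sph^{4n+3}$ and $t_1\le t_2\le t_3$. Theorem \ref{A} is clear for the round metric, so we assume that not all $t_i$ equal $1$. Here $R_Q(u,v,v,u)=|u\wedge v|^2+3|\omega|^2$, and hence
\begin{equation}\label{sphere}
\begin{split}
\eps\big(R(X,Y,Y,X)-\kappa|X\wedge Y|^2\big)={}&\sum\big(\bar K_ic_i^2+\bar H_i\omega_i^2+2\eps\lambda_ic_i\omega_i\big)\\
&+\eps(1-\kappa)\big(|u\wedge v|^2-|\omega|^2\big)+\sum\bar t_i|w_i|^2 .
\end{split}
\end{equation}
The curvature of $\sigma_i(\alpha,\beta)$ is $F(\alpha,\beta)$ with the constants $(K_i,H_i,t_j,t_k;\lambda_i)$. So all six values $\mu_i^\pm$ are attained.

Call $\kappa$ \emph{admissible} for the sign $\eps$ if all nine numbers $\bar K_i,\bar H_i,\bar t_i$ are non-negative. In that case $\eps(1-\kappa)>0$, because $4\eps(1-\kappa)=3\bar t_i+\bar H_i$ for each $i$ and the metric is not round. For admissible $\kappa$ put
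$$p_i=\bar K_i\bar H_i,\qquad q_i=\bar t_j\bar t_k,\qquad \Phi_i=\sqrt{p_i}+\sqrt{q_i}-|\lambda_i| .$$
Lemma \ref{rank} with $\zeta=\omega$ gives
\begin{equation}\label{est}
\eps\big(R(X,Y,Y,X)-\kappa|X\wedge Y|^2\big)\ge2\sum\Phi_i|c_i\omega_i| .
\end{equation}

It remains to compare the $\Phi_i$. Indices with equal $t_i$ have the same $K_i,H_i,\lambda_i$ and $q_i$. For two indices with parameters $x>y$, let $z$ be the third parameter, and label all quantities by $x$ and $y$. Then
\begin{equation}\label{diff}
\begin{gathered}
K_y-K_x=\frac{4(x-y)(x+y-z)}{xyz},\qquad H_y-H_x=3(x-y),\\
\lambda_y^2-\lambda_x^2=\frac{9(x-y)}{xyz}\big(z^2(xy-1)+2z(x+y-2xy)-(x-y)^2\big).
\end{gathered}
\end{equation}
Substituting into $p_y-p_x=(K_y-K_x)(H_y-\kappa)+(H_y-H_x)(K_x-\kappa)$ and expanding, we obtain the identity
\begin{equation}\label{ident}
(p_y-\lambda_y^2)-(p_x-\lambda_x^2)=\frac{x-y}{xyz}\Big((4-3z-\kappa)\,W-24xy(1-z)\Big),
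\end{equation}
where $W=4(x+y-z)+3xyz$. We also note that
\begin{equation}\label{K3}
t_1t_2t_3K_3=(t_1+t_2-t_3)(t_1+t_2+3t_3)-4t_1t_2 .
\end{equation}
By \eqref{diff} we always have $K_3\le K_1$ and $K_3\le K_2$. If $K_3\ge0$, then $t_1+t_2>t_3$ by \eqref{K3}, and so $K_2\le K_1$.

\begin{lem}\label{compare}
Let $\kappa$ be admissible, and let $i,l$ be indices with $t_l\ne t_i$ and $\Phi_i\ge0$. Then $\bar K_l$, $\bar H_l$ and $\Phi_l$ are positive in each of the following cases:
\begin{itemize}
\item[(a)] $\eps=1$ and $i=3$;
\item[(b)] $\eps=-1$, $i=1$ and $l=3$;
\item[(c)] $\eps=-1$, $i=1$, $l=2$ and $K_3\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x>y$ be the numbers $t_i,t_l$ in decreasing order, and let $z$ be the third parameter. In all three cases $x+y>z$, so $W>0$. By \eqref{diff} we get $\bar K_l>\bar K_i$ and $\bar H_l>\bar H_i$, and thus $p_l\ge p_i$. Also $q_l=\bar t_i\bar z\ge\bar t_l\bar z=q_i$. Since $\Phi_l$ has the sign of
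$$(p_l-\lambda_l^2)+q_l+2\sqrt{p_lq_l},$$
and likewise for $\Phi_i$, it suffices to prove $p_l-\lambda_l^2>p_i-\lambda_i^2$. By \eqref{ident} this means that
$$G:=hW-24xy\,\eps(1-z)>0,\qquad\text{where } h=\eps(4-3z-\kappa)\ge0 .$$
This is clear if $\eps(1-z)<0$. It is also clear if $z=1$, since then $h=\eps(1-\kappa)>0$. So assume $\eps(1-z)>0$. Then $h=\bar z+4|1-z|\ge4|1-z|$, and therefore
$$G\ge4|1-z|\,(W-6xy).$$

(a) Here $(y,z)\in(0,x]^2$. For fixed $x$, the function $W-6xy$ is affine in each of $y$ and $z$. Its values at the corners $(0,0)$, $(0,x)$, $(x,0)$, $(x,x)$ are
$$4x,\qquad 0,\qquad 2x(4-3x),\qquad x(3x^2-6x+4).$$
The last value is always positive. If $x\le4/3$, the others are non-negative, and so $W-6xy>0$.

If $x>4/3$, we use $\kappa\le4-3x$ instead. This gives $h\ge3(x-z)\ge3x(1-z)$, and hence $G\ge3x(1-z)(W-8y)$. The corner values of $W-8y$ are $4x$, $0$, $0$ and $x(3x^2-4)>0$. So again $G>0$.

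(b) Here $0<y\le z\le x$. The function $W-6xy$ is affine in $y$. It equals $4(x-z)\ge0$ at $y=0$, and $x(3z^2-6z+4)>0$ at $y=z$. Hence it is positive.

(c) Here $x,y\le z$, so \eqref{K3} gives $x+y-z\ge4xy/(5z)$. Thus
$$W-6xy\ge xy\Big(\frac{16}{5z}+3z-6\Big)=\frac{xy}{5z}\big(15(z-1)^2+1\big)>0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\eps=1$ and $\kappa=\mu_3^-$. Then $\kappa\le K_3,H_3,t_1$, so $\kappa$ is admissible, and $\Phi_3\ge0$ by Lemma \ref{model}. By Lemma \ref{compare}(a) all $\Phi_i$ are non-negative, and \eqref{est} gives $\sec\ge\kappa$.

Next take $\eps=-1$ and $\kappa=\max\{\mu_1^+,\mu_2^+\}$. Then $\kappa\ge K_1,K_2,H_1,t_3$, so $\kappa$ is admissible, and $\Phi_1,\Phi_2\ge0$. By Lemma \ref{compare}(b) also $\Phi_3\ge0$, and so $\sec\le\kappa$.

If $K_3\ge0$, then $K_2\le K_1$, so $\kappa=\mu_1^+$ is already admissible. Parts (b) and (c) of the lemma then give $\sec\le\mu_1^+$. All of these bounds are attained on the planes $\sigma_i(\alpha,\beta)$. Finally, positive curvature implies $K_3>0$, which gives the formula for $\delta$.
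\end{proof}

By Lemma \ref{model} and the strict monotonicity of $\phi$, we have $\mu_3^->0$ exactly when
$$K_3>0,\qquad H_3>0,\qquad |\lambda_3|<\sqrt{K_3H_3}+\sqrt{t_1t_2}.$$
After multiplication by $\sqrt{t_1t_2}$, the last inequality is the one in \cite[Theorem B]{VZ}. For the bound $\kappa=0$, the special role of the largest parameter was already observed in \cite{VZ}, with the help of plots.

\section{Extremal 2-planes}

We now prove Theorem \ref{B}. Let either $\eps=1$, $i=3$, $\kappa=\mu_3^-$, or else $K_3\ge0$, $\eps=-1$, $i=1$, $\kappa=\mu_1^+$. Suppose that $X,Y$ span a plane of curvature $\kappa$. Then every inequality leading to \eqref{est} is an equality, and the right hand side of \eqref{est} vanishes. Thus, for all $l$,
\begin{equation}\label{eq}
\begin{gathered}
\Phi_lc_l\omega_l=0,\qquad \bar K_lc_l^2+\bar H_l\omega_l^2=2\sqrt{p_l}\,|c_l\omega_l|,\\
|u\wedge v|=|\omega|,\qquad \sum_m\bar t_m|w_m|^2=2\sum_m\sqrt{q_m}\,|c_m\omega_m| .
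\end{gathered}
\end{equation}
Let $I=\{l: t_l=t_i\}$. By Lemma \ref{compare} and \eqref{eq}, we have $c_l=\omega_l=0$ for $l\notin I$.

We claim that $c$ and $\omega$ are linearly dependent. This is clear if $I=\{i\}$. In general, \eqref{sphere} and the first inequality of Lemma \ref{rank} give
\begin{align*}
0&\ge\bar K_i|c|^2+\bar H_i|\omega|^2+2\eps\lambda_i\langle c,\omega\rangle+2\sqrt{q_i}\,|c||\omega|\\
&\ge2|\lambda_i|\big(|c||\omega|-|\langle c,\omega\rangle|\big).
\end{align*}
This proves the claim if $\lambda_i\ne0$. If $\lambda_i=0$ and $|I|\ge2$, the definition of $\lambda_i$ forces $t_i=1$. Then $\bar H_i=\eps(1-\kappa)>0$, and the first line gives $\omega=0$. This proves the claim. After applying an isometry in $\Sp(1)$, we may therefore assume that $c,\omega\in\R e_i$.

Suppose first that $c\ne0$. Then the plane has a basis $X=E_j+u$, $Y=E_k+v$, and \eqref{eq} gives
$$\bar t_j|v|^2+\bar t_k|u|^2=2\sqrt{\bar t_j\bar t_k}\,|u\wedge v| .$$
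If $t_j\ne t_k$, this forces $u\perp v$. If $t_j=t_k$, we rotate the basis $X,Y$ to make $u\perp v$, and restore $E_j,E_k$ by an isometry that rotates about $e_i$. In both cases $|\langle J_iu,v\rangle|=|u||v|$, so the plane is some $\sigma_i(\alpha,\beta)$.

Now suppose that $c=0$. Then the plane has a basis $X=\sum a_lE_l+u$, $Y=v$, where $v$ is a horizontal unit vector and $u\perp v$. By \eqref{eq},
$$u\in\R J_iv,\qquad \bar H_i|u|^2=0,\qquad \bar t_la_l^2=0\ \text{ for all } l.$$
If $t_i\ne\kappa$, then $a_i=0$. Moreover either $a_ja_k=0$, or $t_j=t_k$ and a rotation about $e_i$ makes $a_k=0$. If $t_i=\kappa$, then all $t_l$ equal $\kappa$, and $\bar H_i=4\eps(1-\kappa)>0$. So $u=0$, and we can rotate $X$ into $\R E_j$. In each case the plane is some $\sigma_i(\alpha,\pi/2)$ or $\sigma_i(\pi/2,\beta)$.

Finally, the extremal angles are the zeros of \eqref{sos}. If $\kappa\notin\{K_i,H_i,t_j,t_k\}$, then $\phi(\kappa)=|\lambda_i|>0$. The zeros are then the points where both squares vanish and $\eps\lambda_i\Pi<0$. These are the conditions stated in Theorem \ref{B}. \qed

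\section{The remaining metrics and examples}

Two families are classical. On $\Sph^3$ the curvature operator is diagonal, with eigenvalues $K_1,K_2,K_3$. For the Hopf fibration with circle fibers, the curvature of $g_t$ ranges between $t$ and $4-3t$. This leaves $g_t$ on $\Sph^{15}$, which was treated for $t<4/3$ in \cite[Section 2]{VZ}. For completeness we show that, for every $t>0$, its extreme curvatures are
\begin{equation}\label{oct}
\mu^\pm\big(1/t,\ 4-3t,\ t,\ t;\ 3(1-t)\big).
\end{equation}

In the round metric, let $-J_au$ be the horizontal part of $\nabla_ua$, for $a$ vertical and $u$ horizontal. Then $J_a$ is skew and $J_a^2=-|a|^2$. Passing to $g_t$ multiplies this part of the connection by $t$. Hence $R(u,a)b=tZ-t^2J_aJ_bu$, with $Z$ independent of $t$. Evaluating at $t=1$ determines $Z$, and we get
$$R(u,a)b=t^2\langle a,b\rangle u+\tfrac12t(1-t)[J_a,J_b]u,$$
where the inner product is the round one. This replaces \eqref{mixed}. The base has curvature $4$, so horizontal planes have curvature $4-3t$. As in Section 1, now with coefficients in a $g_t$-orthonormal vertical frame,
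$$R(X,Y,Y,X)=\tfrac1t|a\wedge b|^2+6(1-t)\Theta+(4-3t)|u\wedge v|^2+t\sum_{l=1}^7|w_l|^2 .$$
Here $|\Theta|\le|a\wedge b||u\wedge v|$, with equality when $a\perp b$ and $v$ is a multiple of $J_aJ_bu$. The Gram matrix argument of Lemma \ref{rank} gives $\sum|w_l|^2\ge2|a\wedge b||u\wedge v|$. The proof of Theorem \ref{C} now yields \eqref{oct}.

\smallskip

We close with three examples.

\begin{itemize}
\item For $t_1=t_2=t_3=t$, the values $\mu_i^\pm$ are those in \eqref{oct}. Formula \eqref{mu} applies to the minimum when $4/5<t<1$, and to the maximum when $t>1$. In both cases it gives $(16t^2-8t+4)/(11t+1)$, the value found in \cite{VZ}.

\item For $(t_1,t_2,t_3)=(\frac14,\frac14,\frac8{25})$ we have $K_3=\frac{16}{25}$, $H_3=\frac{76}{25}$ and $\lambda_3=\frac{141}{100}$. Theorem \ref{A} gives $\min\sec=\frac1{10}$ and $\max\sec=K_1=\frac{128}{25}$, so $\delta=\frac5{256}$. All vertical, horizontal and vertizontal planes have curvature at least $\frac14$, so these planes alone would overestimate $\delta$ by a factor of $\frac52$.

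\item The Aloff--Wallach space $W_{1,1}$ is $3$-Sasakian over $\CP^2$, with $\rho_-=2$ and $\rho_+=8$. For $t_1=t_2=t_3=\frac15$, Theorem \ref{C} gives $\min\sec=\frac15$ and $\max\sec=\frac{37}5$. This recovers P\"uttmann's constant $\frac1{37}$ \cite{Pu}.
\end{itemize}

\begin{rem*}
By Theorem \ref{C}, the metric $\gt$ on a $3$-Sasakian $7$-manifold has positive curvature if and only if, for $i=1,2,3$,
$$K_i>0,\qquad 3t_i<\rho_-,\qquad |\lambda_i|<\sqrt{K_i(\rho_--3t_i)}+\sqrt{t_jt_k}.$$
The criterion of Verdiani and Ziller on $\Sph^7$ is the case $\rho_-=4$.
\end{rem*}

\end{document}
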